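\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks = true]{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

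\title{Coadjoint centralizers and Jordan decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field. Spice and Tsai conjectured that the Jordan decompositions of an element of the dual Lie algebra are all conjugate under its connected centralizer, and that each is fixed by a maximal torus of that centralizer. We disprove both assertions, and we determine exactly the groups for which they hold.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be an algebraically closed field of characteristic $p$, and let $G$ be a connected reductive $\bk$-group with Lie algebra $\fg$. Given a maximal torus $T$ and a root $\alpha$, let $\fg^*_\alpha$ be the $\alpha$-weight space of the coadjoint representation, and set $h_\alpha = d\alpha^\vee(1) \in \Lie(T)$. Following Kac and Weisfeiler~\cite{kw}, we call an expression $X = s+n$ a \emph{Jordan decomposition} of $X \in \fg^*$ if, for some maximal torus $T$ and some system of positive roots $\Phi^+$,
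\begin{equation}\label{eqn:defn}
s \in (\fg^*)^T
\qquad\text{and}\qquad
n \in \bigoplus_{\alpha \in \Phi^+,\ s(h_\alpha) = 0} \fg^*_\alpha .
\end{equation}
We then say that $s$ is a \emph{semisimple part} of $X$, and that $n$ is a \emph{nilpotent part}. In small characteristic $\fg^*$ need not be isomorphic to $\fg$, and this notion is the usual means of reducing questions about coadjoint orbits to the nilpotent case.

Spice and Tsai~\cite{st} discovered that, contrary to an earlier claim, such a decomposition need not be unique. They proved a partial uniqueness result~\cite[Theorem~8.6]{st}, and they conjectured~\cite[Conjecture~8.4]{st} that every $X \in \fg^*$ has the following two properties, where $C_G(X)$ is the (reduced) stabilizer of $X$.
\begin{itemize}
\item[(A)] For every semisimple part $s$ of $X$, the group $C_G(s)^\circ$ contains a maximal torus of $C_G(X)^\circ$.
\item[(B)] Any two semisimple parts of $X$ are conjugate under $C_G(X)^\circ$.
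\end{itemize}
Our main theorem decides this conjecture for every $G$.

\begin{thm}\label{thm:main}
For a connected reductive group $G$ over $\bk$, the following conditions are equivalent.
\begin{enumerate}
\item Every $X \in \fg^*$ has property \textup{(A)}.\label{it:A}
\item Every $X \in \fg^*$ has property \textup{(B)}.\label{it:B}
\item For every $X \in \fg^*$, any two nilpotent parts of $X$ are $G$-conjugate.\label{it:nilp}
\item No quasi-simple normal subgroup of $G$ appears in the list below:\label{it:list}
\begin{align*}
p = 2 &: \quad \rB_r\ (r \ge 3), \qquad \Sp_6, \qquad \rC_r\ (r \ge 4), \qquad \rF_4; \\
p = 3 &: \quad \rG_2.
\end{align*}
\end{enumerate}
\end{thm}

Here the name of a root system stands for any group of that type. Thus the conjecture fails for $\Sp_6$ in characteristic $2$, but it holds for $\PSp_6$.

One might still hope that Jordan decompositions classify orbits, as they do in $\fg$. That is, one might hope that for fixed $s$, the $G$-orbit of $s+n$ and the $C_G(s)$-orbit of the restriction $\bar n = n|_{\Lie(C_G(s))}$ determine one another. This fails in both directions.

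\begin{thm}\label{thm:orbits}
Let $G = \Sp_{2r}$ with $r \ge 4$ and $p = 2$. There are Jordan decompositions $s+n_0$, $s+n_1$, $s+n_2$, with a common semisimple part, such that:
\begin{enumerate}
\item $\bar n_0$ and $\bar n_1$ are $C_G(s)$-conjugate, but $s+n_0$ and $s+n_1$ are not $G$-conjugate;
\item $s+n_0$ and $s+n_2$ are $G$-conjugate, but $\bar n_0$ and $\bar n_2$ are not $C_G(s)$-conjugate.
\end{enumerate}
\end{thm}

In Section~\ref{sec:prelim}, we prove some general lemmas and construct three basic counterexamples, of types $\rG_2$, $\rC_3$, and $\rB_3$. In Section~\ref{sec:main}, we carry these to larger groups by means of Levi subgroups, prove the conjecture in the remaining cases, and prove Theorem~\ref{thm:orbits}. For symplectic groups we describe $\fg^*$ by quadratic forms, as in Xue's work on nilpotent coadjoint orbits~\cite{xue}. The invariant used to separate orbits in Theorem~\ref{thm:orbits} is modelled on Hesselink's index function~\cite{hesselink}.

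\begin{rmk}
In the setting of Theorem~\ref{thm:orbits}, there is nonetheless a natural bijection between the two sets of orbits; see Remark~\ref{rmk:pencil}. We do not know a construction of such a bijection that works in all types.
\end{rmk}

\section{Preliminaries}
\label{sec:prelim}

For a linear algebraic group $H$, we write $\rk H$ for the dimension of a maximal torus of $H$.

\subsection{General lemmas on Jordan decompositions}

The first lemma removes the dependence on the center. Let $G'$ be the simply connected cover of the derived subgroup of $G$, let $\fg' = \Lie(G')$, and let
\[
\rho: \fg^* \to (\fg')^*
\]
be the transpose of the natural map $\fg' \to \fg$. The map $\rho$ is $G$-equivariant, and it is bijective on weight spaces of nonzero weight. It sends Jordan decompositions to Jordan decompositions.

\begin{lem}\label{lem:cover}
Let $X \in \fg^*$. If $\rho(X)$ has properties \textup{(A)} and \textup{(B)} for $G'$, then $X$ has them for $G$.
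\end{lem}
\begin{proof}
Let $K = \ker \rho$. Every maximal torus acts trivially on $K$, and hence so does $G$. Let $I$ be the set of homogeneous $G$-invariant polynomials on $\fg^*$ of positive degree. By Haboush's theorem~\cite{haboush},
\begin{equation}\label{eqn:haboush}
\text{the only point of $K$ at which all $f \in I$ vanish is $0$.}
\end{equation}

Set $X' = \rho(X)$. We first show that $C_G(X)^\circ = C_G(X')^\circ$. The orbit $C_G(X')^\circ \cdot X$ is an irreducible subvariety of $X + K$. If it had positive dimension, its projective closure would have a point at infinity, represented by some nonzero $\chi \in K$. Each $f \in I$ is homogeneous and constant on the orbit, so $f(\chi) = 0$. This contradicts~\eqref{eqn:haboush}, so the orbit is a point.

Next, suppose that two Jordan decompositions $s_1+n_1$ and $s_2+n_2$ of $X$ have the same image under $\rho$. Then $\chi = n_1 - n_2$ lies in $K$. By~\eqref{eqn:defn}, each $n_i$ is contracted to $0$ by some cocharacter. A cocharacter that contracts $n_2$ to $0$ contracts $n_1$ to $\chi$, so $f(\chi) = f(n_1) = 0$ for all $f \in I$. Hence $\chi = 0$. In other words, a Jordan decomposition of $X$ is determined by its image.

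Finally, $C_G(X')^\circ$ is the product of $Z(G)^\circ$ and the image of $C_{G'}(X')^\circ$. By hypothesis, the image of any Jordan decomposition of $X$ is therefore fixed by a maximal torus of $C_G(X)^\circ$, and any two such images are conjugate under $C_G(X)^\circ$. By the preceding paragraph, the same is true of the decompositions themselves.
\end{proof}

Call $p$ \emph{special} for a quasi-simple group if it equals the ratio of the squared lengths of two roots. This means that $p = 2$ and the type is $\rB_r$ or $\rC_r$ ($r \ge 2$) or $\rF_4$, or else that $p = 3$ and the type is $\rG_2$. The next lemma rests on a well-known identification, which we recall for completeness.

\begin{lem}\label{lem:nonspecial}
Suppose that $G$ is quasi-simple and simply connected, and that $p$ is not special. Then each $X \in \fg^*$ has at most one Jordan decomposition. In particular, $X$ has properties \textup{(A)} and \textup{(B)}.
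\end{lem}
\begin{proof}
Let $\fg_\Z \subset \fg_\Q$ be the lattice spanned by a Chevalley basis, with $[E_\alpha,E_{-\alpha}] = h_\alpha$. Let $d$ be the ratio of the squared lengths of a long and a short root, and put $d_\alpha = 1$ for $\alpha$ long and $d_\alpha = d$ for $\alpha$ short. There is an invariant form on $\fg_\Q$ with $(E_\alpha,E_{-\alpha}) = d_\alpha$ and $(h,h_\alpha) = d_\alpha\alpha(h)$. After inverting $d$, the lattice dual to $\fg_\Z$ is spanned by the $E_\alpha$ and the coweights. Since $d$ is invertible in $\bk$, we obtain a $G$-equivariant isomorphism $\fg^* \cong \Lie(G_{\mathrm{ad}})$, under which the condition $s(h_\alpha) = 0$ becomes $[s,E_\alpha] = 0$.

A pair as in~\eqref{eqn:defn} thus corresponds to a semisimple and a nilpotent element of $\Lie(G_{\mathrm{ad}})$ that commute. The claim follows from the uniqueness of the ordinary Jordan decomposition.
\end{proof}

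To bound ranks of centralizers, we use the following consequence of the theory of optimal cocharacters.

\begin{lem}\label{lem:rank}
Let $M$ be a connected reductive group, and let $\lambda$ be a cocharacter of its derived subgroup whose centralizer $L$ is a maximal proper Levi subgroup of $M$. Let $v$ be a vector in a finite-dimensional $M$-module, lying in a $\lambda$-weight space $W$ of positive weight. Suppose that some homogeneous $[L,L]$-invariant polynomial on $W$ of positive degree does not vanish at $v$. Then $\rk C_M(v) = \rk C_L(v)$.
\end{lem}
\begin{proof}
The Kirwan--Ness criterion~\cite{kirwan,ness} (see~\cite{tsujii} for arbitrary characteristic) says that $\lambda$ is optimal for $v \in W$ if $v$ is semistable for the group generated by $[L,L]$ and the cocharacters orthogonal to $\lambda$. We apply it to $[M,M]$, where that group is just $[L,L]$. By Kempf's theorem~\cite{kempf}, the parabolic subgroup attached to an optimal cocharacter depends only on $v$. In our applications $Z(M)^\circ$ acts trivially; in general it permutes the vectors for which $\lambda$ is optimal. It follows that $C_M(v)$ is contained in the parabolic subgroup $P = L \ltimes U$ defined by $\lambda$.

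The group $U$ changes $v$ only by terms of higher $\lambda$-weight, so the projection $P \to L$ maps $C_M(v)$ into $C_L(v)$. Its kernel is unipotent, and the lemma follows.
\end{proof}

\subsection{Examples of nonconjugate decompositions}

Fix a maximal torus $T$ of $G$, with root system $\Phi$. Choose Chevalley root vectors $E_\alpha$, and let $x_\alpha(t)$ be the corresponding root elements. Let $\xi_\alpha \in \fg^*_\alpha$ be the vector with $\xi_\alpha(E_{-\alpha}) = 1$. For $s \in (\fg^*)^T$ and roots $\alpha \ne -\beta$, we have
\begin{equation}\label{eqn:action}
x_\beta(t)\cdot s = s - t\,s(h_\beta)\,\xi_\beta,
\qquad
x_\beta(t)\cdot \xi_\alpha = \xi_\alpha + \sum_{i=1}^{q} \pm\binom{q}{i} t^i\, \xi_{\alpha+i\beta},
\end{equation}
where $q \ge 0$ is the largest integer such that $\alpha+q\beta \in \Phi$. These are the transposes of Chevalley's formulas~\cite[\S4.3]{carter}. For instance, the second one comes from the identity $\frac{1}{i!}(\ad E_\beta)^i E_{-\alpha-i\beta} = \pm\binom{q}{i}E_{-\alpha}$.

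We label the simple roots in three root systems as follows:
\begin{align*}
\rG_2 &: \quad a \text{ (short)},\ b \text{ (long)}; \\
\rC_3 &: \quad \ve_1-\ve_2,\ \ve_2-\ve_3,\ 2\ve_3; \\
\rB_3 &: \quad \ve_1-\ve_2,\ \ve_2-\ve_3,\ \ve_3.
\end{align*}

\begin{table}
\[
\begin{array}{cccll}
M & p & s & n & n' \\
\hline
\rG_2 & 3 & (0,1) & \xi_{a+b} & \xi_{a+b} \pm 2\xi_{2a+b} \\
\rC_3 & 2 & (0,0,1) & \xi_{\ve_2+\ve_3} & \xi_{\ve_1+\ve_2} + \xi_{\ve_1+\ve_3} + \xi_{\ve_2+\ve_3} \\
\rB_3 & 2 & (0,1,0) & \xi_{\ve_3} + \xi_{\ve_1-\ve_2} & \xi_{\ve_3} + \xi_{\ve_1-\ve_2} + \xi_{\ve_1+\ve_2}
\end{array}
\]
\caption{The basic examples. The third column lists the values $s(h_\alpha)$ for the simple roots $\alpha$ of $M$, in order.}
\label{tab:examples}
\end{table}

\begin{prop}\label{prop:examples}
Let $M \supset T$ be a Levi subgroup of $G$, and let $s \in (\fg^*)^T$. Assume that $p$, the type of $M$, and the values of $s$ are as in one of the rows of Table~\ref{tab:examples}, and let $n$ and $n'$ be as in that row, with a suitable sign in type $\rG_2$. Then:
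\begin{enumerate}
\item Both $s+n$ and $s+n'$ are Jordan decompositions.\label{it:jordan}
\item The elements $s+n$ and $s+n'$ are $G$-conjugate.\label{it:conj}
\item We have $\rk C_G(n') < \dim C_T(n)$.\label{it:rank}
\end{enumerate}
\end{prop}

\begin{proof}[Proofs of parts~\eqref{it:jordan} and~\eqref{it:conj}]
All roots that occur in $n$ and $n'$ are positive for $M$, and a positive system for $M$ extends to one for $G$. For part~\eqref{it:jordan}, we therefore only need to check that $s(h_\alpha) = 0$ for these roots. All calculations below use~\eqref{eqn:action}.

\emph{Type $\rG_2$.} We have
\[
h_{a+b} = h_a + 3h_b, \qquad h_{2a+b} = 2h_a + 3h_b, \qquad h_{3a+b} = h_a+h_b.
\]
Since $p = 3$, the values of $s$ on these elements are $0$, $0$, $1$. Now
\[
x_a(1)\cdot(s+n) = s + \xi_{a+b} \pm 2\xi_{2a+b} \pm \xi_{3a+b} = s + n' \pm \xi_{3a+b},
\]
and this determines the sign in $n'$. The element $x_{3a+b}(t)$ fixes $n'$ and $\xi_{3a+b}$, and it sends $s$ to $s - t\xi_{3a+b}$. For a suitable $t$, it removes the last term.

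\emph{Type $\rC_3$.} We have $h_{\ve_i\pm\ve_j} = h_{2\ve_i} \pm h_{2\ve_j}$. Hence $s(h_\alpha)$ is $1$ for $\alpha$ long and $0$ for $\alpha$ short. We find that
\[
x_{\ve_1-\ve_2}(1)\,x_{\ve_1-\ve_3}(1)\cdot(s+n)
= x_{\ve_1-\ve_2}(1)\cdot(s + \xi_{\ve_2+\ve_3} + \xi_{\ve_1+\ve_2})
= s + n' + \xi_{2\ve_1}.
\]
Applying $x_{2\ve_1}(1)$ gives $s+n'$.

\emph{Type $\rB_3$.} We have
\begin{align*}
h_{\ve_2} &= 2h_{\ve_2-\ve_3} + h_{\ve_3}, & h_{\ve_1+\ve_2} &= h_{\ve_1-\ve_2} + h_{\ve_2}, \\
h_{\ve_2+\ve_3} &= h_{\ve_2-\ve_3} + h_{\ve_3}, & h_{\ve_1+\ve_3} &= h_{\ve_1-\ve_2} + h_{\ve_2+\ve_3}.
\end{align*}
Thus $s$ takes the value $0$ on the elements in the first line, and $1$ on those in the second. It follows that
\begin{align*}
x_{\ve_2}(1)\cdot(s+n) &= s + n' + \xi_{\ve_2+\ve_3}, \\
x_{\ve_2+\ve_3}(1)\cdot(s+n'+\xi_{\ve_2+\ve_3}) &= s + n' + \xi_{\ve_1+\ve_3}, \\
x_{\ve_1+\ve_3}(1)\cdot(s+n'+\xi_{\ve_1+\ve_3}) &= s + n'. \qedhere
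\end{align*}
\end{proof}

\begin{proof}[Proof of part~\eqref{it:rank}]
Let $Z = Z(M)^\circ$, and let $z = \dim Z$. By counting the roots that occur in $n$, we see that
\begin{equation}\label{eqn:torus}
\dim C_T(n) =
\begin{cases}
z+1 & \text{in types $\rG_2$ and $\rB_3$,} \\
z+2 & \text{in type $\rC_3$.}
\end{cases}
\end{equation}
The torus $Z$ fixes $n'$, and a maximal torus of $C_G(n')$ that contains $Z$ must lie in $C_G(Z) = M$. Hence $\rk C_G(n') = \rk C_M(n')$. We regard $n'$ as an element of $(\fg^*)^Z \cong \fm^*$, where $\fm = \Lie(M)$.

Let $\gamma$ be the unique simple root of $M$ with $s(h_\gamma) = 1$. Let $L \subset M$ be the Levi subgroup obtained by omitting $\gamma$, and let $\lambda$ be a cocharacter of $[M,M]$ that is a positive multiple of the corresponding fundamental coweight. Let $W \subset \fm^*$ be the span of those $\xi_\alpha$ for which $\gamma$ has coefficient $1$ in $\alpha$. This is a $\lambda$-weight space, and it contains $n'$. Every torus of $L$ that acts trivially on $W$ lies in $Z$, since the weights of $W$ span the same rational vector space as the roots of $M$.

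In each case, the long roots among the weights of $W^*$ form one orbit for the Weyl group of $L$. Each short root vector in $W^*$ is obtained, with coefficient $\pm1$, by applying a root vector of $L$ to a long one. Thus $W^*$ is generated by a highest-weight vector, and it is a Weyl module for $L$. Its dual $W$ is an induced module, which we now describe in terms of polynomials.

\emph{Type $\rG_2$.} Here $W$ is the space of binary cubic forms, and $n' = xy(cx+c'y)$ with $cc' \ne 0$. Its discriminant is nonzero, so Lemma~\ref{lem:rank} applies. A torus in $C_L(n')$ fixes the three zeros of $n'$ in $\mathbb{P}^1$. It therefore acts on $W$ by scalars, and so trivially. We conclude that $\rk C_M(n') = z$.

\emph{Type $\rC_3$.} Here $W$ is the space of ternary quadratic forms, and $n' = x_1x_2 + x_1x_3 + x_2x_3$. This form defines a smooth conic, so its half-discriminant is nonzero, and Lemma~\ref{lem:rank} applies. The image of $L$ in $\GL(W)$ is that of $\GL_3$, and the stabilizer of $n'$ in $\GL_3$ is an orthogonal group of rank $1$. We conclude that $\rk C_M(n') = z+1$.

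\emph{Type $\rB_3$.} The roots of $L$ are $\pm(\ve_1-\ve_2)$ and $\pm\ve_3$, and $n'$ does not lie in the space $W$ defined by $\gamma$. In this case we therefore replace $L$, $\lambda$, and $W$ by their conjugates under the reflection in $\ve_2-\ve_3$. The roots of $L$ become $\pm(\ve_1-\ve_3)$ and $\pm\ve_2$, and the weights of $W$ become $\ve_i$ and $\ve_i \pm \ve_2$ for $i = 1,3$. Now $W$ is the space of pairs of binary quadratic forms, and it contains
\[
n' = (x^2+y^2,\ xy).
\]
The resultant is invariant under $[L,L]$. It is nonzero at $n'$, so Lemma~\ref{lem:rank} applies. A torus in $C_L(n')$ preserves the plane $\Pi$ spanned by $x^2+y^2$ and $xy$. Suppose that it acts nontrivially on $\mathbb{P}^1$. Then $\Pi$ is spanned by two of $u^2$, $uv$, $v^2$, for suitable coordinates $u,v$. The forms in $\Pi$ have no common zero, so $\Pi$ must be spanned by $u^2$ and $v^2$. But then $xy$ would be a square, which is absurd. The torus thus acts on binary quadratic forms by scalars. Since the two components of $n'$ are linearly independent, it acts trivially on $W$. We conclude that $\rk C_M(n') = z$.

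In all three cases, the claim follows by comparison with~\eqref{eqn:torus}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:orbits}}
\label{sec:main}

We will show that conditions~\eqref{it:A}--\eqref{it:nilp} of Theorem~\ref{thm:main} all fail when condition~\eqref{it:list} fails, and that they all hold when it holds.

\subsection{The groups in the list}

Suppose that $G$ has a normal subgroup $N$ from the list in Theorem~\ref{thm:main}. Let $M \supset T$ be the Levi subgroup of $G$ given by the subdiagram of the Dynkin diagram of $N$ of the following type: $\rG_2$ in $\rG_2$; $\rB_3$ in $\rB_r$; and $\rC_3$ in $\rC_r$ or $\rF_4$.

We must check that there is an $s \in (\fg^*)^T \cong \Lie(T)^*$ with the values prescribed by Table~\ref{tab:examples}. If $N$ is simply connected, then the $h_\alpha$ for its simple roots are linearly independent, and there is nothing to check. Otherwise, $N$ is adjoint of type $\rB_r$ or $\rC_r$. The kernel of the map from the Cartan subalgebra of its simply connected cover to $\Lie(T)$ is then spanned by the reduction modulo $2$ of twice the minuscule coweight, namely
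\begin{equation}\label{eqn:kernel}
h_{\ve_r} \quad\text{in type $\rB_r$,}
\qquad\qquad
h_{2\ve_1} + \cdots + h_{2\ve_r} \quad\text{in type $\rC_r$.}
\end{equation}
In type $\rB_r$, the value prescribed for this element is $0$, so $s$ exists. In type $\rC_r$, we have $r \ge 4$, while the coroots of $M$ span only three of the $h_{2\ve_i}$. Again, $s$ exists.

Now let $n$ and $n'$ be as in Proposition~\ref{prop:examples}. Choose $g \in G$ with $g\cdot(s+n) = s+n'$, and call this element $X$. It has two Jordan decompositions:
\[
X = s + n' = g\cdot s + g\cdot n.
\]
The torus $C_T(n)^\circ$ fixes both $n$ and $s+n$, so Proposition~\ref{prop:examples}\eqref{it:rank} tells us that
\[
\rk C_G(n') < \rk C_G(g\cdot n)
\qquad\text{and}\qquad
\rk C_G(n') < \rk C_G(X).
\]
The first inequality shows that the two nilpotent parts of $X$ are not $G$-conjugate. Hence conditions~\eqref{it:B} and~\eqref{it:nilp} of the theorem fail. A torus that fixes $X$ and $s$ also fixes $n'$, so the second inequality shows that it is not a maximal torus of $C_G(X)^\circ$. Hence condition~\eqref{it:A} fails as well. \qed

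\subsection{Reduction to symplectic groups}

Assume now that condition~\eqref{it:list} holds. Since~\eqref{it:B} implies~\eqref{it:nilp}, it is enough to prove (A) and (B) for each $X \in \fg^*$.

Write $G'$ as a product of quasi-simple simply connected groups $G_i$, and let $X_i \in \Lie(G_i)^*$ be the components of $\rho(X)$. Centralizers and Jordan decompositions can be computed factor by factor. By Lemma~\ref{lem:cover}, it suffices to prove (A) and (B) for each $X_i$. Lemma~\ref{lem:nonspecial} does this when $p$ is not special for $G_i$. Only two cases remain, both with $p = 2$:
\begin{enumerate}
\item[(a)] $G_i = \Sp_4$;
\item[(b)] $G_i = \Sp_6$, and its image in $G$ is $\PSp_6$.
\end{enumerate}
In case~(b), we know from~\eqref{eqn:kernel} that $X_i$ vanishes on $h_{2\ve_1} + h_{2\ve_2} + h_{2\ve_3}$.

\subsection{Proof for \texorpdfstring{$\Sp_4$}{Sp4} and \texorpdfstring{$\PSp_6$}{PSp6}}\label{ss:sp}

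Let $p = 2$, and let $G = \Sp(V)$, where $V$ has the symplectic form $\la{-},{-}\ra$. The $G$-module $\fg$ is the space of symmetric tensors in $V \otimes V$, so $\fg^* \cong \Sym^2 V$. We identify $v \in V$ with the linear form $\la v,{-}\ra$, and we regard $\Sym^2 V$ as the space of quadratic forms on $V$. Each $X \in \Sym^2 V$ determines an operator $A_X$ on $V$ by
\[
\la A_X u, v\ra = X(u+v) + X(u) + X(v).
\]
For a product $vw$, we have $A_{vw}u = \la v,u\ra w + \la w,u\ra v$. In particular, $A_{v^2} = 0$.

Let $X = s+n$ be a Jordan decomposition, and choose a symplectic basis $\{e_i,f_i\}$ of weight vectors for the torus in~\eqref{eqn:defn}. Then
\[
s = \sum_i s_i\, e_if_i,
\qquad
s(h_{2\ve_i}) = s_i,
\qquad
s(h_{\ve_i\pm\ve_j}) = s_i+s_j.
\]
The operator $A_s$ acts on $e_i$ and $f_i$ by $s_i$. By~\eqref{eqn:defn}, the operator $A_n$ is nilpotent and preserves the eigenspaces of $A_s$. These eigenspaces are therefore the generalized eigenspaces $V_c$ ($c \in \bk$) of $A_X$, and they depend only on $X$.

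Accordingly, $X = \sum X_c$ with $X_c \in \Sym^2 V_c$. A Jordan decomposition of $X$ is the same as a choice of Jordan decomposition of each $X_c$ for $\Sp(V_c)$, and $C_G(X)$ is the product of the centralizers of the $X_c$. We may thus treat each $V_c$ separately. If $c = 0$, the semisimple part of $X_c$ must be $0$. If $c \ne 0$ and $\dim V_c = 2$, its nilpotent part must be $0$. In either case the decomposition is unique.

In case~(b), we have $s_1+s_2+s_3 = 0$, so $V_c$ cannot have dimension $6$ when $c \ne 0$. After rescaling $X$, we are left in both (a) and (b) with the following situation: $\dim V = 4$, and $A_X$ is unipotent.

In this situation, after relabelling the basis, any Jordan decomposition takes the form
\begin{equation}\label{eqn:normal}
s = e_1f_1 + e_2f_2,
\qquad
n = e_1v,
\qquad\text{where}\quad v = ae_2 + bf_2.
\end{equation}
If $A_X = 1$, then $n = 0$, and the decomposition is unique. Suppose that $A_X \ne 1$. Then $J = \im(A_X - 1)$ is the Lagrangian plane spanned by $e_1$ and $v$, and
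\[
X(te_1 + t'v) = ab\,(t')^2.
\]
The set $J_0 = \{u \in J \mid X(u) = 0\}$ is thus $J$ if $ab = 0$, and $\bk e_1$ otherwise. Both $J$ and $J_0$ depend only on $X$.

The diagonal torus and the map exchanging $e_2$ and $f_2$ both fix $s$. With their help, we can move $(a,b)$ to $(1,0)$ if $J_0 = J$, and to $(1,1)$ if $J_0 \ne J$. It follows that any two Jordan decompositions of $X$ are conjugate under $G$, and hence under $C_G(X)$.

We claim that the set of nilpotent parts of $X$ is
\[
\mathcal{A} = \{ ew \mid e \in J_0,\ w \in J,\ A_{ew} = A_X - 1 \}.
\]
One inclusion is clear from~\eqref{eqn:normal}. Conversely, let $ew \in \mathcal{A}$, and set $s' = X - ew$. Then $e$ and $w$ are linearly independent, $A_{s'} = 1$, and $s'(e) = 0$. Choose $f$ with $\la e,f\ra = 1$ and $\la w,f\ra = 0$. After replacing $f$ by $f + s'(f)e$, we also have $s'(f) = 0$. The orthogonal complement of $\{e,f\}$ contains $w$, and it has a symplectic basis $e',f'$ on which $s'$ vanishes. The forms $s'$ and $ef + e'f'$ have the same polarization, and they agree on a basis, so they are equal. Hence $s' + ew$ has the shape~\eqref{eqn:normal}, and the claim follows.

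The products $ew$ with $e \in J_0$ and $w \in J$ make up a linear space: it is $e_1J$ if $J_0 = \bk e_1$, and it is $\Sym^2 J$ if $J_0 = J$, because every binary quadratic form factors. So $\mathcal{A}$ is an affine subspace of $\fg^*$. It is irreducible, and it is a single $C_G(X)$-orbit, so it is a single $C_G(X)^\circ$-orbit. This proves~(B).

Finally, let $S$ be a maximal torus of $C_G(X)^\circ$. Since $\mathcal{A}$ is an $S$-stable affine subspace, it contains the $S$-invariant component of each of its points. Thus $S$ fixes some Jordan decomposition of $X$, and (A) follows from~(B). This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:orbits}}

We keep the conventions of \S\ref{ss:sp}, but we now index the symplectic basis by $0, 1, \ldots, r-1$. Let $s = \sum e_if_i$, so that $C_G(s)$ is the orthogonal group $\rO(s)$. Its Lie algebra is spanned by $\Lie(T)$ and the short root spaces, and the annihilator of this Lie algebra in $\Sym^2 V$ is the space of squares. Hence $\bar n$ can be identified, $\rO(s)$-equivariantly, with $A_n$.

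Put
\[
u = e_1+e_2, \qquad v = e_2+e_3, \qquad w_1 = f_1+f_2+f_3, \qquad w_2 = w_1 + e_2,
\]
and define
\[
n_0 = e_0e_1 + e_2e_3,
\qquad
n_j = e_0w_j + e_1e_2 + e_1e_3 + e_2e_3 \quad (j = 1,2).
\]
Each $n_j$ is a sum of weight vectors for positive short roots, so each $X_j = s + n_j$ is a Jordan decomposition. Let $J_j = \im A_{n_j} = \im(A_{X_j}-1)$. Whether $s$ vanishes on $J_j$ depends only on the $\rO(s)$-orbit of $\bar n_j$. Whether $X_j$ vanishes on $J_j$ depends only on the $G$-orbit of $X_j$.

The space $J_0$ has basis $e_0,e_1,e_2,e_3$, and both $s$ and $X_0$ vanish on it. For $j = 1,2$, we have
\begin{equation}\label{eqn:square}
n_j = e_0w_j + uv + e_2^2,
\end{equation}
so $J_j$ has basis $e_0,w_j,u,v$. This space is isotropic, so $s$ and $X_j$ are additive on it, and $X_j$ agrees there with $s + e_2^2$. Both forms vanish at $e_0$, $u$, and $v$, while
\[
s(w_1) = 0, \qquad X_1(w_1) = 1, \qquad s(w_2) = 1, \qquad X_2(w_2) = 0.
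\]
It follows that $X_1$ is not conjugate to $X_0$, and that $\bar n_2$ is not conjugate to $\bar n_0$.

Since $s$ vanishes on $J_1$, Witt's theorem provides an element of $\rO(s)$ that sends $(e_0,e_1,e_2,e_3)$ to $(e_0,w_1,u,v)$. By~\eqref{eqn:square}, it carries $A_{n_0}$ to $A_{n_1}$.

Lastly, the form $s' = s + e_2^2$ has polarization $\la{-},{-}\ra$ and vanishes on $J_2$. By Witt's theorem again, there is an isometry from $(V,s)$ to $(V,s')$ that sends $(e_0,e_1,e_2,e_3)$ to $(e_0,w_2,u,v)$. It lies in $G$, and it carries $X_0$ to $s' + e_0w_2 + uv = X_2$. \qed

\begin{rmk}\label{rmk:pencil}
The group $\GL(V)$ acts transitively on symplectic forms $\omega$, and also on quadratic forms $X$ whose polarization $\omega_X$ is nondegenerate. Consider its orbits on pairs $(\omega,X)$ for which the operator $\omega^{-1}\omega_X$ is unipotent. If we fix $\omega$, these become the $\Sp(V)$-orbits of forms $X$ with $A_X$ unipotent. If we fix $X$ instead, they become the $\rO(X)$-orbits of alternating forms $\eta = \omega - \omega_X$ with $\omega_X^{-1}\eta$ nilpotent. This gives a bijection between the two sets of orbits in Theorem~\ref{thm:orbits}, and corresponding orbits have isomorphic stabilizers. The orthogonal group that appears here is that of $X$ itself, and not that of a semisimple part of $X$.
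\end{rmk}

\begin{thebibliography}{KW}

\bibitem[C]{carter}
R.~W. Carter, \emph{Simple groups of Lie type}, Wiley, London, 1972.

\bibitem[Ha]{haboush}
W.~J. Haboush, \emph{Reductive groups are geometrically reductive}, Ann. of Math. (2) \textbf{102} (1975), 67--83.

\bibitem[He]{hesselink}
W.~H. Hesselink, \emph{Nilpotency in classical groups over a field of characteristic $2$}, Math. Z. \textbf{166} (1979), 165--181.

\bibitem[KW]{kw}
V.~Kac and B.~Weisfeiler, \emph{Coadjoint action of a semi-simple algebraic group and the center of the enveloping algebra in characteristic $p$}, Indag. Math. \textbf{38} (1976), 136--151.

\bibitem[Ke]{kempf}
G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[Ki]{kirwan}
F.~C. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes, vol.~31, Princeton University Press, Princeton, NJ, 1984.

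\bibitem[N]{ness}
L.~Ness, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984), 1281--1329.

\bibitem[ST]{st}
L.~Spice and C.-C. Tsai, \emph{Jordan decompositions in Lie algebras and their duals}, preprint arXiv:2601.07168, 2026.

\bibitem[T]{tsujii}
T.~Tsujii, \emph{A simple proof of Pommerening--Premet theorem}, J. Algebra \textbf{320} (2008), 2196--2208.

\bibitem[X]{xue}
T.~Xue, \emph{Nilpotent orbits in the dual of classical Lie algebras in characteristic $2$ and the Springer correspondence}, Represent. Theory \textbf{13} (2009), 609--635.

\end{thebibliography}

\end{document}
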